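\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}

\title{The congruence kernel of multi-EGS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the congruence kernel of every multi-EGS group, including the non-branch groups with constant defining vector, and we decide when two multi-EGS groups have isomorphic profinite completions. This answers questions of Fern\'andez-Alcober, Garrido and Uria-Albizuri, and of Klopsch and Thillaisundaram. It also corrects the existing classification of the multi-EGS groups with the congruence subgroup property.
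\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, and let $T$ be the $p$-adic tree. The profinite completion $\widehat G$ of a group $G\le\Aut(T)$ maps onto the closure $\overline G$ of $G$ in $\Aut(T)$. The kernel $C(G)$ of this map is the \emph{congruence kernel}, and $G$ has the \emph{congruence subgroup property} if $C(G)=1$. The Grigorchuk--Gupta--Sidki (GGS-)groups with non-constant defining vector have this property~\cite{FAGUA}, as do the branch multi-GGS groups~\cite{GUA1}. Pervova's extended Gupta--Sidki (EGS-)groups do not~\cite{Pervova}, and their congruence kernels were described by Bartholdi, Siegenthaler and Zalesskii~\cite{BSZ}. The GGS-group with constant defining vector is not branch, so the methods of~\cite{BSZ} do not apply to it. Its congruence kernel was shown to be infinite in~\cite{FAGUA}, where the problem of describing it was raised.

All these groups belong to the family of multi-EGS groups, introduced in~\cite{KT}. For the branch groups in the family, Thillaisundaram and Uria-Albizuri \cite[Thm.~1.1]{TU} gave a criterion for the congruence subgroup property and expressed $\widehat G$ as an inverse limit of quotients of $G$. A correction to their criterion is reported by Klopsch and Thillaisundaram \cite[Sec.~3.2]{KT2}, who also ask when two multi-EGS groups are profinitely isomorphic. In this paper we determine $C(G)$, and the isomorphism type of $\widehat G$, for all multi-EGS groups.

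A multi-EGS group $G$ is specified by subspaces $E_j\le \F_p^{\,p-1}$, for $j\in\F_p$, not all zero. It is generated by a rooted automorphism $a$ of order $p$ and by the automorphisms directed along the path $jjj\cdots$ with defining vector in $E_j$; see Section~2. We put
\[
V=\sum\nolimits_j E_j,\qquad r=\sum\nolimits_j\dim E_j,\qquad J=\{j\mid E_j\ne0\}.
\]
Vectors are viewed as functions on $\F_p\setminus\{0\}$. A vector $e$ is \emph{symmetric} if $e(i)=e(-i)$ for all $i$, and $\one=(1,\dots,1)$. We distinguish four \emph{types}. The group $G$ is
\begin{itemize}
\item \emph{constant}, if $V=\langle\one\rangle$;
\item \emph{symmetric}, if $V=\langle e\rangle$ with $e$ symmetric and non-constant;
\item \emph{exceptional}, if $V=\langle\one,e\rangle$ with $e$ symmetric and non-constant, and $\dim E_j\le1$ for all $j$;
\item \emph{generic}, in all other cases.
\end{itemize}
Let $\F_p[[\partial T]]$ be the inverse limit of the permutation modules on the layers of~$T$.

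\begin{theorem}\label{thm:main}
Let $G$ be a multi-EGS group.

\textup{(A)} Suppose that $G$ is not constant.
\begin{enumerate}
\item[(A.1)] The group $C(G)$ is abelian, and $C(G)\cong\F_p[[\partial T]]^{\,d}$ as a profinite $\overline G$-module, where
\[
d=\begin{cases}
r-\dim V&\text{if $G$ is generic,}\\
\max\{r-2,0\}&\text{if $G$ is symmetric,}\\
r-1&\text{if $G$ is exceptional.}
\end{cases}
\]
\item[(A.2)] The extension $1\to C(G)\to\widehat G\to\overline G\to1$ splits if and only if $G$ is not exceptional.
\end{enumerate}

\textup{(B)} Suppose that $G$ is constant. Then $\overline G$ is the pro-$p$ completion of $G$, and
\[
\widehat G\cong C(G)\rtimes\overline G,\qquad C(G)\cong\prod_{\ell\ne p\ \mathrm{prime}}\Z_\ell^{\,\aleph_0}.
\]
\end{theorem}

In case (A) we describe $\widehat G$ itself by explicit linear equations (Theorem~\ref{thm:P}), and in case (B) we do the same for the module $C(G)$ (Proposition~\ref{prop:Cconst}). For $r=1$, the assertion about the pro-$p$ completion in (B) is due to Garrido and Uria-Albizuri~\cite{GUA2}.

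\begin{corollary}\label{cor:CSP}
A multi-EGS group has the congruence subgroup property if and only if it is generic with $r=\dim V$, or symmetric with $r\le2$.
\end{corollary}

The condition $r\le 2$ is the correction reported in~\cite{KT2}. However, Corollary~\ref{cor:CSP} disagrees with the criterion in both \cite{TU} and~\cite{KT2}. Among the branch groups with linearly independent defining vectors, that criterion excludes only a class $\mathscr E$ of $3$-generator groups whose two defining vectors are, up to scalars, complementary symmetric vectors with entries $0$ and $1$. These groups are exceptional in our sense, but there are others. For example, for $p=5$ the group given by
\[
E_0=\langle(1,1,1,1)\rangle,\qquad E_1=\langle(1,0,0,1)\rangle,\qquad E_2=E_3=E_4=0
\]
does not have the congruence subgroup property. The discrepancy is located in Remark~\ref{rem:error}. Because of it, we prove everything that we need from~\cite{TU}.

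For $u\in\F_p^\times$, let $V^{(u)}$ consist of the vectors $i\mapsto e(u^{-1}i)$ with $e\in V$. Data belonging to a second group $G^*$ are marked with a star.

\begin{theorem}\label{thm:iso}
Two multi-EGS groups $G$ and $G^*$ have isomorphic profinite completions if and only if one of the following holds.
\begin{enumerate}
\item[(i)] They have the same non-constant type, $r=r^*$, and $V^*=V^{(u)}$ for some $u\in\F_p^\times$.
\item[(ii)] They are both constant, and $J^*=uJ+i$ for some $u\in\F_p^\times$ and $i\in\F_p$.
\end{enumerate}
In case \textup{(ii)} the groups $G$ and $G^*$ are conjugate in $\Aut(T)$.
\end{theorem}

Thus the completion of a constant group remembers the directed paths, whereas that of a non-constant group forgets them, except through the type. It is recorded in \cite[Sec.~3.2]{KT2} that a generic or exceptional group has the same closure as the multi-GGS group defined by $V$, and examples of non-isomorphic multi-EGS groups with isomorphic completions are deduced there. Conjugacy of multi-GGS groups was decided by Petschick and Thillaisundaram~\cite{PT}.

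Our method is to label each vertex by the image of the corresponding section in a suitable quotient of $G$, and to find all relations between the labels. This point of view is close to Bartholdi's branch structures~\cite{Bartholdi} and to the computation of rigid kernels in \cite{BSZ,GS}. The quotient is elementary abelian for generic groups, of Heisenberg type for symmetric and exceptional groups, and crystallographic for constant groups.

\medskip

\emph{Organisation.} Section~2 fixes notation and contains two general lemmas. In Section~3 we construct the quotients for non-constant groups and show that their kernels are branching subgroups. Parts (A) and (B) of Theorem~\ref{thm:main} are proved in Sections~4 and~5 respectively, and Theorem~\ref{thm:iso} in Section~6.

\section{Background material}

\subsection{Subgroups of $\Aut(T)$}
The vertices of $T$ are the words over the alphabet $X=\F_p$, and automorphisms act on the right. The section $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$. We write $\St_G(n)$ for the $n$th level stabiliser. If $N$ fixes $v$, then $\varphi_v(N)=\{g|_v\mid g\in N\}$. A group is \emph{self-similar} if it contains all sections of its elements.

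Let $\sigma_v(k)$ be the automorphism that has section $k$ at $v$ and fixes all vertices not below $v$. With $[g,h]=g^{-1}h^{-1}gh$, we have
\[
\sigma_v(k)^g=\sigma_{v^g}(k^{g|_v}),\qquad\text{and}\qquad[\sigma_v(k),g]=\sigma_v([k,g|_v])\quad\text{if }v^g=v.
\]
For $K\le\Aut(T)$ we put $K_n=\prod_{|v|=n}\sigma_v(K)$. A spherically transitive group is \emph{weakly branch} if for every $v$ it contains a non-trivial element $\sigma_v(k)$.

For a finite abelian group $A$, we identify $A[[\partial T]]$ with the group of families $(z_v)_{v\in X^*}$ in $A$ such that $z_v=\sum_{x\in X}z_{vx}$ for all $v$. The group $\Aut(T)$ acts on it by permuting the coordinates.

The following lemma is standard; compare \cite[Sec.~2.2]{BSZ}.

\begin{lemma}\label{lem:normal}
Let $G$ be self-similar and spherically transitive, and let $K\trianglelefteq G$ satisfy $K_1\le K$. Then every non-trivial normal subgroup $N$ of $G$ contains $(K')_n$ for some $n$.
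\end{lemma}

\begin{proof}
If $g\in N$ moves $v$, then $\sigma_v([k,k'])=[[g,\sigma_v(k)],\sigma_v(k')]\in N$ for all $k,k'\in K$. Now conjugate by $G$.
\end{proof}

\subsection{Multi-EGS groups}
Let $a$ be the rooted automorphism $xw\mapsto(x+1)w$. We extend vectors $e$ by $e(0)=0$. For $j\in X$, the directed automorphism $b=b_{j,e}$ fixes the first layer and satisfies
\[
b|_j=b,\qquad b|_x=a^{e(x-j)}\quad(x\ne j).
\]
The \emph{multi-EGS group} defined by $(E_j)_{j\in X}$ is
\[
G=\langle a,\ b_{j,e}\mid j\in X,\ e\in E_j\rangle .
\]
Up to the labelling of the paths, this is the standard form of~\cite{TU}. We identify $E_j$ with the abelian subgroup $\{b_{j,e}\mid e\in E_j\}$ and call its non-trivial elements \emph{directed generators}. We put
\[
B=\bigoplus\nolimits_jE_j,\qquad \pi\colon B\to V\ \text{the sum map},\qquad W=\ker\pi .
\]

Throughout, $H=\St_G(1)$. For $b=b_{j,e}$ let $b^{[x]}=b^{a^{x-j}}$. This element has section $b$ at $x$ and section $a^{e(y-x)}$ at $y\ne x$. The elements $b^{[x]}$ generate $H$. It follows that $G$ is self-similar, that $\varphi_x(H)=G$ for all $x\in X$, and that $G$ is spherically transitive. The closure $\overline G$ is a pro-$p$ group. Let $\alpha\colon G\to\F_p$ be the homomorphism with kernel $H$ and $\alpha(a)=1$.

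\subsection{Labelled portraits}\label{sec:portraits}
Let $\phi\colon G\to Q$ be an epimorphism with kernel $K\le H$, so that $\alpha$ factors through $Q$. A family $\mathbf q=(q_v)_{v\in X^*}$ in $Q$ acts on $T$ as the automorphism that permutes the children of each $v$ by $a^{\alpha(q_v)}$. These families form a group under
\[
(\mathbf q\mathbf q')_v=q_v\,q'_{v^{\mathbf q}},
\]
and $g\mapsto(\phi(g|_v))_v$ is a homomorphism that preserves the action on $T$. The same holds for families indexed by the vertices $v$ with $|v|\le n$. Put
\[
\mathcal R=\big\{\big(\phi(g),(\phi(g|_x))_{x\in X}\big)\mid g\in G\big\}\subseteq Q\times Q^X .
\]

\begin{lemma}\label{lem:portraits}
Suppose that $K_1\le K$. Then $g\mapsto(\phi(g|_v))_{|v|\le n}$ has kernel $K_n$. Its image consists of all families such that $(q_v,(q_{vx})_x)\in\mathcal R$ whenever $|v|<n$.
\end{lemma}

\begin{proof}
The kernel is $K_n$ because $K_1\le K\le H$. For the image we use induction, the case $n=0$ being clear. Given a family as described, choose $g_x\in G$ realising its part below $x$, for each $x\in X$. Choose $g\in G$ with $\phi(g)=q_\varnothing$ and $\phi(g|_x)=q_x$ for all $x$. Then $k=\prod_x\sigma_x(g_x(g|_x)^{-1})$ lies in $K_1\le K$, and $kg$ realises the family.
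\end{proof}

\section{Properties of multi-EGS groups}

\subsection{Quotients}
Let $\Gamma$ be the free product of $\langle a\rangle$ and the groups $E_j$, and let $H_\Gamma$ be the preimage of $H$ in $\Gamma$. Then $H_\Gamma$ is the free product of the conjugates $E_j^{\,a^k}$. Hence the formulae for the sections of $b^{[x]}$ define homomorphisms $H_\Gamma\to\Gamma$, $h\mapsto h|_x$, which lift the section maps of $H$. We put $(ha^k)|_x=h|_x$. The next lemma rests on the length reduction of \cite[Lem.~3.10]{KT}.

\begin{lemma}\label{lem:lift}
Let $\phi\colon\Gamma\to Q$ be a homomorphism. Suppose that $\phi(h)=1$ whenever $h\in H_\Gamma$ and $\phi(h|_x)=1$ for all $x\in X$. Then $\phi$ factors through $G$.
\end{lemma}

\begin{proof}
Define the length of an element of $\Gamma$ as the number of syllables from the groups $E_j$ in its reduced form. Let $h$ lie in the kernel of $\Gamma\to G$. Then $h$ and all its iterated sections lie in this kernel, and so in $H_\Gamma$. Write $h=b_1^{[x_1]}\cdots b_n^{[x_n]}$, where $n$ is the length of $h$. If $n\le1$, then $h=1$, since directed generators act non-trivially.

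Let $n\ge2$. The length of $h|_x$ is at most the number of $i$ with $x_i=x$. It is therefore less than $n$, unless all $x_i$ equal $x$. In that case $h|_x=b_1\cdots b_n$, where $b_1$ and $b_2$ belong to different paths, and so all sections of $h|_x$ have length less than $n$. Thus all second level sections of $h$ are shorter than $h$. By induction they lie in $\ker\phi$, and two applications of the hypothesis give $\phi(h)=1$.
\end{proof}

Let $(\alpha,\beta)\colon\Gamma\to\F_p\oplus B$ be the abelianisation map, and put $\mu=\pi\circ\beta$. For $g\in\Gamma$ and $x\in X$ we have
\begin{align}
\beta(g)&=\sum\nolimits_y\beta(g|_y),\label{R1}\\
\alpha(g|_x)&=\sum\nolimits_y\mu(g|_y)(x-y).\label{R2}
\end{align}
Indeed, it suffices to check this on $H_\Gamma$, where both sides are homomorphisms that agree on the elements $b^{[y]}$. By Lemma~\ref{lem:lift} we recover the isomorphism $G/G'\cong\F_p\oplus B$ of \cite[Prop.~3.9]{KT}, and \eqref{R1} and \eqref{R2} hold in $G$.

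\smallskip

\emph{For the rest of this section, and in Section~4, the group $G$ is not constant.}

\smallskip

If $G$ is generic, put $Z=0$ and $\lambda=0$. Otherwise put $Z=\F_p$, and fix a non-zero linear form $\lambda$ on $V$ whose kernel is $V\cap\langle\one\rangle$. In all cases the equation
\[
\lambda(e')e-\lambda(e)e'=\eta(e,e')\one\qquad(e,e'\in V)
\]
defines an alternating form $\eta$ on $V$. It is non-degenerate if $G$ is exceptional, and zero otherwise. We regard $\lambda$ and $\eta$ as forms on $B$ via $\pi$. Let $\tau$ be the linear form on $B$ with $\tau(b)=j\lambda(b)$ for $b\in E_j$, and define an alternating form on $\F_p\oplus B$ by
\[
\omega\big((k,b),(k',b')\big)=k\lambda(b')-k'\lambda(b)+\eta(b,b').
\]
Let $Q$ be the set $(\F_p\oplus B)\times Z$ with the multiplication
\[
(w,z)(w',z')=\big(w+w',\ z+z'+\tfrac12\omega(w,w')\big).
\]
This is a group of exponent $p$, in which $[(w,z),(w',z')]=(0,\omega(w,w'))$. We evaluate $\omega$ on elements of $\Gamma$ or $G$ through the abelianisation.

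\begin{lemma}\label{lem:heis}
There is an epimorphism $\phi=(\alpha,\beta,\nu)\colon G\to Q$ such that $\nu$ vanishes on $a$ and on the directed generators. For all $g\in G$,
\begin{equation}\label{R3}
\nu(g)=\tau(\beta(g))+\sum\nolimits_x\nu(g|_x)-\sum\nolimits_x\big(x+\tfrac12\alpha(g)\big)\lambda(\beta(g|_x)).
\end{equation}
If $G$ is symmetric, then moreover
\begin{equation}\label{R4}
\sum\nolimits_x\nu(g|_x)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $G$ is symmetric or exceptional. Since $\dim E_j\le1$, the form $\eta$ vanishes on each $E_j$. So $\phi$ is well defined on $\Gamma$, and it is onto because $\omega\ne0$. We claim that
\[
\sum\nolimits_x\omega(h|_x,h'|_x)=\omega(h,h')\qquad\text{for }h,h'\in H_\Gamma.
\]
Both sides are bimultiplicative, so let $h=b^{[x]}$ and $h'=b'^{[y]}$, with defining vectors $e$ and $e'$. The right-hand side is $\eta(e,e')$. For $x=y$ the left-hand side is also $\eta(e,e')$. For $x\ne y$ it is $\lambda(e')e(y-x)-\lambda(e)e'(x-y)$, which equals $\eta(e,e')$ because $e'$ is symmetric.

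Put $\Sigma(h)=\sum_x\nu(h|_x)$. By the claim,
\[
\Sigma(hh')=\Sigma(h)+\Sigma(h')+\tfrac12\omega(h,h'),
\]
and $\nu$ satisfies the same rule. Hence $\nu-\Sigma$ is a homomorphism on $H_\Gamma$. For $b\in E_j$ we have $\Sigma(b^{[x]})=0$ and
\[
\nu(b^{[x]})=\omega(b,a^{x-j})=\tau(b)-x\lambda(b).
\]
This proves \eqref{R3} on $H_\Gamma$. It follows on $\Gamma$ from \eqref{R1} and $\nu(ha^k)=\nu(h)-\frac12k\lambda(\beta(h))$. If $G$ is symmetric, then $\eta=0$, so $\Sigma$ is a homomorphism that vanishes on generators. This gives \eqref{R4}. Finally, \eqref{R1} and \eqref{R3} show that Lemma~\ref{lem:lift} applies.
\end{proof}

We put $K=\ker\phi$. Thus $\gamma_3(G)\le K\le G'$, and $K$ is the kernel of the homomorphism $\nu\colon G'\to Z$.

\subsection{Branching subgroup}
The next lemma corresponds to \cite[Lem.~3.3 and 3.7]{TU}, which extend results for GGS-groups in \cite{FZ,FAGUA}.

\begin{lemma}\label{lem:gamma3}
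We have $\varphi_x(G')=G$ for all $x\in X$, and $\gamma_3(H)=\gamma_3(G)_1$.
\end{lemma}

\begin{proof}
The elements $(b^{[y]})^{-1}b^{[y']}$ lie in $G'$. Taking $b$ with non-constant vector and suitable $y,y'\ne x$ gives $a\in\varphi_x(G')$. Taking $y'=x\ne y$ then gives every directed generator.

For the second assertion it suffices to show that the normal subgroup $N=\{g\in G\mid\sigma_0(g)\in\gamma_3(H)\}$ contains $\gamma_3(G)$. For $\delta\ne0$ let
\[
N_\delta=\{h|_0\mid h\in H,\ h|_\delta=1\}\trianglelefteq G .
\]
Choose $\delta$ and a directed generator $c$ whose vector $f$ satisfies $f(-\delta)\ne0$. The elements of $H'$ with trivial sections outside $\{0,\delta\}$ form a normal subgroup of $H$. It contains $[b^{[0]},c^{[\delta]}]$ and $[b^{[0]},b'^{[0]}]$ for all directed generators $b,b'$. The sections of these elements at $0$ are $[b,a^{f(-\delta)}]$ and $[b,b']$, which normally generate $G'$. Hence
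\begin{equation}\label{eq:Ndelta}
[G',N_\delta]\le N .
\end{equation}

For $i\ne0,-\delta$, the sections of $b^{[-i]}$ at $0$ and $\delta$ are $a^{e(i)}$ and $a^{e(i+\delta)}$, where $e$ is the vector of $b$. If the pairs $(e(i),e(i+\delta))$ so obtained span $\F_p^2$, then $N_\delta=G$ and we are done. Otherwise, since $f(-\delta)\ne0$, they span a line $\langle(\kappa,1)\rangle$. Then
\[
e(-k\delta)=\kappa^{k-1}e(-\delta)\qquad\text{for all $e\in V$ and $1\le k\le p-1$}.
\]
So $\dim V=1$, and $\kappa\ne1$ because $G$ is not constant.

If $\kappa=0$, then $e(\delta)=0$ for all $e\in V$, and the commutators above have trivial section at $\delta$. Thus $\sigma_0(G')\le H'$, which gives $\gamma_3(G)\le N$.

If $\kappa\ne0$, then $e(-\delta)=\kappa e(\delta)\ne0$ for $0\ne e\in V$, so \eqref{eq:Ndelta} also holds for $-\delta$. The group $H$ contains an element with sections $(a^\kappa,a)$ at $(0,\delta)$, and hence one with sections $(a^\kappa,a)$ at $(-\delta,0)$. Multiplying $b^{[0]}$ by powers of these, we find
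\[
ba^{-\kappa e(\delta)}\in N_\delta\qquad\text{and}\qquad ba^{-e(\delta)}\in N_{-\delta}.
\]
As $\kappa\ne1$, we get $N_\delta N_{-\delta}=G$, and again $\gamma_3(G)\le N$.
\end{proof}

The four types arise from the linear algebra in the following proof.

\begin{proposition}\label{prop:key}
We have $K_1\le H'\cap\gamma_3(G)$. In particular $K_1\le K$.
\end{proposition}

\begin{proof}
Let $U=G'/\gamma_3(G)$, an $\F_p$-vector space, and let $Y=H'\cap\gamma_3(G)$. By Lemma~\ref{lem:gamma3}, taking sections embeds $H'/\gamma_3(H)$ in $U^X$, and $Y\ge\gamma_3(H)=\gamma_3(G)_1$. So it suffices to prove the following: if a linear form $(\theta_x)_{x\in X}$ on $U^X$ vanishes on the image of $Y$, then each $\theta_x$ vanishes on $K/\gamma_3(G)$.

Such a form induces a linear form on $H'/Y\le U$, which we extend to a form $\theta$ on $U$. Write $\theta(g,g')=\theta([g,g'])$, and similarly for $\theta_x$. These are alternating forms on $G/G'=\F_p\oplus B$, and
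\[
\theta(h,h')=\sum\nolimits_x\theta_x(h|_x,h'|_x)\qquad\text{for }h,h'\in H .
\]
Put $\lambda_x(b)=\theta_x(a,b)$. Evaluating on $b^{[x]}$ and $b'^{[y]}$ and extending bilinearly, we obtain
\begin{equation}\label{eq:forms}
\theta_x(b,b')=\theta(b,b')=\lambda_y(b')\,e(y-x)-\lambda_x(b)\,e'(x-y)
\end{equation}
for all $b,b'\in B$ and $x\ne y$, where $e=\pi(b)$ and $e'=\pi(b')$.

If $b\in W$, choose $e'$ non-constant and vary $y$. This gives $\lambda_x(b)=0$. If $b\notin W$, choose $i$ with $e(i)\ne0$, and take $b'=b$ and $y=x+i$. This gives $\lambda_{x+i}(b)=\kappa\lambda_x(b)$ for all $x$, where $\kappa=e(-i)/e(i)$. Iterating $p$ times,
\[
\lambda_x(b)=\kappa^p\lambda_x(b)=\kappa\lambda_x(b)=\lambda_{x+i}(b).
\]
Hence all $\lambda_x$ are equal to one form $\lambda_0$, which factors through $V$.

If $\lambda_0=0$, then $\theta_x=0$ by \eqref{eq:forms}. Suppose that $\lambda_0\ne0$. Taking $b'=b$ shows that the vectors outside $\ker\lambda_0$ are symmetric, and these span $V$. So \eqref{eq:forms} becomes
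\[
\theta(b,b')\one=\lambda_0(e')e-\lambda_0(e)e' .
\]
It follows that the kernel of $\lambda_0$ on $V$ lies in $\langle\one\rangle$, and that $\theta(b,b')\ne0$ whenever $e$ and $e'$ are linearly independent. Since $E_j$ is an abelian subgroup of $G$, we have $\dim E_j\le1$ for all $j$. Thus $G$ is symmetric or exceptional, and $\lambda_0=t\lambda$ for some $t\in\F_p$. The alternating form $\theta_x$ is then $t\omega$. This means that $\theta_x=t\nu$ on $G'$, and so $\theta_x$ vanishes on $K$.
\end{proof}

\begin{remark}\label{rem:error}
Let $G$ be exceptional, and let $b,b'$ be directed generators with linearly independent vectors. Then $G'=K\langle[b,b']\rangle$ and $\sigma_x([b,b'])=[b^{[x]},b'^{[x]}]$. Therefore
\begin{equation}\label{eq:excbranch}
(G')_1\le H'.
\end{equation}
By \eqref{R3}, we have $\nu(\sigma_v([b,b']))=\eta(b,b')\ne0$ for every vertex $v$. So $\gamma_3(G)$ contains none of the subgroups $(G')_n$, and hence no level stabiliser. In particular $H'\not\le\gamma_3(G)$. Thus \cite[Prop.~3.9]{TU}, on which \cite[Thm.~1.1(A)]{TU} depends, fails for every exceptional group outside $\mathscr E$.
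\end{remark}

\subsection{Normal subgroups}

\begin{proposition}\label{prop:normal}
We have $K_4\le K'$. Consequently every non-trivial normal subgroup of $G$ contains $K_n$ for some $n$.
\end{proposition}

\begin{proof}
We first show that $\gamma_3(H)\le[K,G]$. If $G$ is not exceptional, then $\eta=0$, so $H'\le K$ and the claim follows. If $G$ is exceptional, then Lemma~\ref{lem:gamma3} and \eqref{eq:excbranch} give
\[
\sigma_x(\gamma_3(G))=[\sigma_x(G'),G']\le G''\le\gamma_4(G)\le[K,G]
\]
for all $x\in X$, and the claim follows again. By Proposition~\ref{prop:key},
\[
K_2\le\gamma_3(G)_1=\gamma_3(H)\le[K,G].
\]
Next, $G''\le K\cap\St_G(2)$, and $\varphi_v(G'')=G$ for $|v|=2$ by Lemma~\ref{lem:gamma3}. Hence $\sigma_v([K,G])=[\sigma_v(K),G'']\le K'$, and so $K_4\le K'$. Now apply Lemma~\ref{lem:normal}.
\end{proof}

\section{The profinite completion and the congruence kernel}

Let $P$ be the set of families $(\alpha_v,\beta_v,\nu_v)_{v\in X^*}$ in $Q$ that satisfy
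\begin{align}
\beta_v&=\sum\nolimits_y\beta_{vy},\label{P1}\\
\alpha_{vx}&=\sum\nolimits_y\pi(\beta_{vy})(x-y),\label{P2}\\
\nu_v&=\tau(\beta_v)+\sum\nolimits_y\nu_{vy}-\sum\nolimits_y\big(y+\tfrac12\alpha_v\big)\lambda(\beta_{vy}),\label{P3}\\
0&=\sum\nolimits_y\nu_{vy}\qquad\text{(imposed only if $G$ is symmetric)}\label{P4}
\end{align}
for all $v\in X^*$ and $x\in X$. We give $P$ the product topology and the multiplication of Section~\ref{sec:portraits}.

\begin{theorem}\label{thm:P}
The map $g\mapsto(\phi(g|_v))_v$ induces an isomorphism $\widehat G\cong P$.
\end{theorem}

\begin{proof}
The subgroups $K_n$ have finite index in $G$, so $\widehat G=\varprojlim G/K_n$ by Proposition~\ref{prop:normal}. By Lemma~\ref{lem:portraits}, it remains to show that $\mathcal R$ is the set of solutions $(q_\varnothing,(q_x)_x)$ of \eqref{P1}--\eqref{P4} for $v=\varnothing$. Elements of $\mathcal R$ are solutions by \eqref{R1}--\eqref{R4}.

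Conversely, take a solution. A suitable product $h$ of elements $b^{[x]}$ has $\beta(h|_x)=\beta_x$ for all $x$. Then $\alpha(h|_x)=\alpha_x$ by \eqref{R2} and \eqref{P2}. We now adjust the values $\nu(h|_x)$ by multiplying $h$ by an element of $H'$. If $G$ is generic, there is nothing to do. If $G$ is exceptional, \eqref{eq:excbranch} allows any adjustment. If $G$ is symmetric, the required adjustment has sum zero, by \eqref{R4} and \eqref{P4}. Choose a directed generator $b$ with vector $e$, and $i$ with $e(i)\ne0$. The commutator $[b^{[x]},b^{[x+i]}]$ contributes $-e(i)\lambda(b)\ne0$ at $x$, the opposite value at $x+i$, and $0$ elsewhere. These contributions span all vectors with sum zero.

So we may assume that $\phi(h|_x)=q_x$ for all $x$. Then $g=ha^{\alpha_\varnothing}$ has the same sections as $h$, and $\phi(g)=q_\varnothing$ by \eqref{P1} and \eqref{P3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
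We identify $\widehat G$ with $P$. Then $C=C(G)$ consists of the families with $\alpha_v=0$ for all $v$. Take such a family, and put $\mu_v=\pi(\beta_v)$. Identify a vector $e$ with the element $\sum_ie(i)t^i$ of $\F_p[t]/(t^p-1)$. Equation \eqref{P2} says that $\sum_yt^y\mu_{vy}=0$, so by \eqref{P1}
\[
\mu_v=\sum\nolimits_y(1-t^y)\mu_{vy}\qquad\text{for all }v.
\]
Since $(1-t)^p=0$, iterating $p$ times gives $\mu_v=0$. Therefore $C$ consists of the families $(0,\beta_v,\nu_v)$ such that $(\beta_v)_v\in W[[\partial T]]$ and
\[
\nu_v=\tau(\beta_v)+\sum\nolimits_y\nu_{vy},
\]
subject to \eqref{P4} if $G$ is symmetric. The subgroup $W\times Z$ is central in $Q$. Hence the group law on $C$ is coordinatewise addition, and $\widehat G$ acts on $C$ by permuting the coordinates.

\underline{Case 1:} $G$ is generic or symmetric.

Put $W_0=W\cap\ker\tau$. If $G$ is generic, then $W_0=W$ and $C=W_0[[\partial T]]$. If $G$ is symmetric, then an element of $C$ has $\nu_v=\tau(\beta_v)$ for all $v$, and so
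\[
\tau(\beta_v)=\sum\nolimits_y\tau(\beta_{vy})=\sum\nolimits_y\nu_{vy}=0 .
\]
Thus again $C=W_0[[\partial T]]$. For a symmetric group $W=\ker\lambda$, and if $r\ge2$ the forms $\lambda$ and $\tau$ on $B$ are linearly independent. So $\dim W_0=d$ in all cases.

Choose a complement $B_0$ to $W_0$ in $B$. The families in $P$ with all $\beta_v\in B_0$ form a closed subgroup $P_0$ with $P_0\cap C=1$. The forms $\pi$, $\lambda$ and $\tau$ vanish on $W_0$, so projecting every $\beta_v$ to $B_0$ preserves \eqref{P1}--\eqref{P4}. Hence $P=CP_0$, and the extension splits.

\underline{Case 2:} $G$ is exceptional.

The substitution
\begin{equation}\label{eq:twist}
\nu'_v=\nu_v+|v|\,\tau(\beta_v)
\end{equation}
defines an automorphism of the group of all families in $Q$. By \eqref{P1}, it turns \eqref{P3} into the same equation without the term $\tau(\beta_v)$. So $C\cong(W\oplus\F_p)[[\partial T]]$, and $d=(r-2)+1$.

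The homomorphism $C\to\F_p$ given by $\nu_\varnothing$ is invariant under conjugation. If the extension were split, it would extend to a continuous homomorphism $\widehat G\to\F_p$. Every such homomorphism factors through $(\alpha_\varnothing,\beta_\varnothing)$, because $G/G'\cong\F_p\oplus B$. But $C$ contains families with $\beta_\varnothing=0$ and $\nu_\varnothing\ne0$. So the extension does not split.
\end{proof}

\section{Multi-EGS groups with constant defining vector}

In this section $G$ is constant, so $G=\langle a,b_j\mid j\in J\rangle$ with $b_j=b_{j,\one}$, and $r=|J|$. Let $\zeta$ be a primitive $p$th root of unity, and put $\cO=\Z[\zeta]$ and $\varpi=1-\zeta$. Let $M$ be the free $\cO$-module with basis $(\epsilon_j)_{j\in J}$. Define $\cO$-linear maps
\[
D\colon M\to M,\quad\epsilon_j\mapsto\zeta^j\epsilon_j,\qquad\qquad s\colon M\to\cO,\quad\epsilon_j\mapsto1 .
\]
Now let $Q=M\rtimes\F_p$, with $(w,k)(w',k')=(w+\zeta^kw',k+k')$. Define $\phi=(m,\chi)\colon\Gamma\to Q$ by $a\mapsto(0,1)$ and $b_j\mapsto(\epsilon_j,1)$. For $h\in H_\Gamma$ we have
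\begin{equation}\label{eq:const}
\chi(h|_x)=\chi(h),\qquad m(h)=D\sum_x\zeta^{-x}m(h|_x),\qquad\sum_xs(m(h|_x))=\frac{1-\zeta^{\chi(h)}}{1-\zeta}.
\end{equation}
Indeed, all three equations hold for $h=b_j^{[y]}$, as $m(b_j^{[y]})=\zeta^{j-y}\epsilon_j$. Both sides of the first are homomorphisms, and both sides of the other two satisfy the rule $F(hh')=F(h)+\zeta^{\chi(h)}F(h')$. By Lemma~\ref{lem:lift}, the map $\phi$ factors through $G$.

Let $L\le G$ be the kernel of $\chi$. It is generated by the $\langle a\rangle$-conjugates of the elements $b_ja^{-1}$, and $m(b_ja^{-1})=\epsilon_j$. For each $j$, the relation $b_j^p=1$ says that a product of these $p$ conjugates is trivial. So $L/L'$ is generated by $r(p-1)$ elements and maps onto $M\cong\Z^{r(p-1)}$. Hence $m$ induces an isomorphism $L/L'\cong M$, and
\[
K:=\ker\phi=L'.
\]
For $r=1$ this is \cite[Prop.~3.4]{FAGUA}. Part (i) of the next lemma appears in \cite[Sec.~6]{TU}, and for $r=1$ in~\cite{FZ}.

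\begin{lemma}\label{lem:const}
The following hold.
\begin{enumerate}
\item[(i)] $K_1\le K$.
\item[(ii)] If $(m_x)\in M^X$ satisfies $\sum_xs(m_x)=0$, then there is $h\in H\cap L$ with $m(h|_x)=m_x$ for all $x$.
\item[(iii)] $\varphi_x(K)=\varphi_x(G')=L$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\ne y$, let $H_{xy}$ be the group of elements of $H\cap L$ with trivial sections outside $\{x,y\}$. It contains $b_j^{[x]}(b_k^{[y]})^{-1}$, whose sections at $x$ and $y$ are $b_ja^{-1}$ and $(b_ka^{-1})^{-1}$. For $z\notin\{x,y\}$, conjugation by $b_j^{[z]}$ conjugates both sections by $a$. Therefore $\varphi_x(H_{xy})=L$. Moreover, the pairs $(m(h|_x),m(h|_y))$ with $h\in H_{xy}$ include the $\cO$-span of the pairs $(\epsilon_j,-\epsilon_k)$, which consists of all $(w,w')$ with $s(w+w')=0$. This proves (ii). For distinct $x,y,z$ we get $\sigma_x(L')=[H_{xy},H_{xz}]\le L'$, which is (i).

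We have $K\le G'\le H\cap L$, so $\varphi_x(G')\le L$ by \eqref{eq:const}. Given $w\in M$, apply (ii) to the family with entries
\begin{equation}\label{eq:triple}
w,\quad-(1+\zeta)w,\quad\zeta w\qquad\text{at}\qquad x,\quad x+1,\quad x+2,
\end{equation}
and $0$ elsewhere. By \eqref{eq:const}, the resulting $h$ has $m(h)=0$, so $h\in K$. Thus $\varphi_x(K)$ maps onto $L/L'$. It contains $L'$ by (i), and (iii) follows.
\end{proof}

\begin{proposition}\label{prop:constnormal}
We have $K_2\le K'$. Consequently every non-trivial normal subgroup of $G$ contains $K_n$ for some $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:const} we have $\sigma_x(\gamma_3(L))=[\sigma_x(K),K]\le K'$. So it suffices to prove that $K_1\le\gamma_3(L)$. As $K'\le\gamma_3(L)$, each $\sigma_x$ induces an endomorphism of $L'/\gamma_3(L)$, and we must show that it is zero.

Write $w\wedge w'\in L'/\gamma_3(L)$ for the commutator pairing on $L/L'=M$. It is biadditive and alternating, and its values generate $L'/\gamma_3(L)$. Let $x,y,z$ be distinct. Choose $h\in H_{xy}$ whose sections at $x,y$ have images $w,-w$ in $M$, and $h'\in H_{xz}$ whose sections at $x,z$ have images $w',-w'$. Then $[h,h']=\sigma_x([h|_x,h'|_x])$, so \eqref{eq:const} gives
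\begin{equation}\label{eq:wedge}
\sigma_x(w\wedge w')=(\zeta^{-x}-\zeta^{-y})Dw\wedge(\zeta^{-x}-\zeta^{-z})Dw' .
\end{equation}
It is therefore enough to show that the pairing vanishes on $\varpi M\times\varpi M$.

Compare \eqref{eq:wedge} for $(x,y,z)=(0,1,-1)$ and $(0,-1,1)$. As $1-\zeta=-\zeta(1-\zeta^{-1})$, we obtain $w\wedge\zeta w'=\zeta w\wedge w'$ for all $w,w'\in\varpi M$. Hence, for $w\in\varpi M$,
\[
\zeta^iw\wedge\zeta^kw=\zeta^lw\wedge\zeta^lw=0,\qquad\text{where }2l\equiv i+k\pmod p .
\]
So the pairing vanishes on $\cO w\times\cO w$.

Next let $w\in\ker s$. By Lemma~\ref{lem:const}(i) and (ii), there is $h\in H\cap L$ with $m(h|_0)=w$ and all other first level sections trivial. It satisfies $m(h)=Dw$ and commutes with $H_{12}$. Since $m(H_{12})\supseteq\varpi M$, the pairing vanishes on $D(\ker s)\times\varpi M$. Finally, $\varpi M=\varpi D(\ker s)+\cO\varpi\epsilon_j$ for any $j\in J$, so the pairing vanishes on $\varpi M\times\varpi M$. The last assertion follows from Lemma~\ref{lem:normal}.
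\end{proof}

For a prime $\ell$ put $M_\ell=M\otimes\Z_\ell$. Let $\Lambda(\ell)$ be the group of families $(m_v)_{v\in X^*}$ in $M_\ell$ such that
\begin{equation}\label{eq:Lambda}
m_v=D\sum\nolimits_x\zeta^{-x}m_{vx}\qquad\text{and}\qquad\sum\nolimits_xs(m_{vx})=0
\end{equation}
for all $v$. Let $\Lambda_n$ be the group of families $(m_v)_{|v|\le n}$ in $M$ that satisfy \eqref{eq:Lambda} for $|v|<n$.

\begin{proposition}\label{prop:Cconst}
We have $C(G)\cong\prod_\ell\Lambda(\ell)$, where $g\in G$ acts by the rule $(\mathbf m^g)_{v^g}=\zeta^{-\chi(g|_v)}m_v$. Moreover $\Lambda(p)=0$, and $\Lambda(\ell)\cong\Z_\ell^{\,\aleph_0}$ for $\ell\ne p$.
\end{proposition}

\begin{proof}
For $h\in H$ we have $\chi(h)=-\sum_x\alpha(h|_x)$, as one checks on generators. Hence $\St_G(2)\le L$. Let $n\ge2$. By \eqref{eq:const}, the map $g\mapsto(m(g|_v))_{|v|\le n}$ is a homomorphism $\St_G(n)\to\Lambda_n$. By Lemmas~\ref{lem:portraits} and~\ref{lem:const}, it is onto and has kernel $K_n$.

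Proposition~\ref{prop:constnormal} gives $\widehat G=\varprojlim\widehat{G/K_n}$. Since $\St_G(n)$ has finite index in $G$, we have exact sequences
\[
1\to\widehat{\Lambda_n}\to\widehat{G/K_n}\to G/\St_G(n)\to1 .
\]
Thus $C(G)=\varprojlim\widehat{\Lambda_n}$, with restriction of families as transition maps. The group $\Lambda_n$ is free abelian of finite rank, so $\widehat{\Lambda_n}=\prod_\ell\Lambda_n\otimes\Z_\ell$. By flatness, $\Lambda_n\otimes\Z_\ell$ is the group of solutions of the same equations in $M_\ell$. This gives $C(G)\cong\prod_\ell\Lambda(\ell)$. The formula for the action follows from $m(k^g)=\zeta^{-\chi(g)}m(k)$ for $k\in L$.

Let $\ell\ne p$. Then $\varpi$ is invertible on $M_\ell$. Using pairs $(m_{v0},m_{v1})=(w,-w)$, we see that the restriction $\Lambda_{n+1}\otimes\Z_\ell\to\Lambda_n\otimes\Z_\ell$ is onto. Its kernel is non-zero by \eqref{eq:triple}. These are free $\Z_\ell$-modules of finite rank, so the restrictions split and $\Lambda(\ell)\cong\Z_\ell^{\,\aleph_0}$.

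Now let $A=\{m_\varnothing\mid\mathbf m\in\Lambda(p)\}$. This is a submodule of $M_p$ over the local domain $\Z_p[\zeta]$. It contains every entry of every family in $\Lambda(p)$, because the part of a solution below a vertex is again a solution. Writing
\[
m_\varnothing=D\Big(\sum\nolimits_xm_x+\sum\nolimits_x(\zeta^{-x}-1)m_x\Big),
\]
we see that $A\subseteq D\big((A\cap\ker s)+\varpi A\big)\subseteq DA$. Since $D^p=1$, it follows that $DA=A$, and then $A=(A\cap\ker s)+\varpi A$. By Nakayama's lemma, $A\subseteq\ker s$. So every $w=\sum_jw_j\epsilon_j$ in $A$ satisfies
\[
\sum\nolimits_j\zeta^{jk}w_j=s(D^kw)=0\qquad\text{for all }k .
\]
The Vandermonde determinant forces $w=0$. Hence $\Lambda(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(B)]
By Proposition~\ref{prop:Cconst}, the group $C(G)$ has the stated form. In particular its order is prime to $p$, while $\overline G$ is a pro-$p$ group. So $\overline G$ is the maximal pro-$p$ quotient of $\widehat G$, and the extension splits by the profinite Schur--Zassenhaus theorem \cite[Thm.~2.3.15]{RZ}.
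\end{proof}

Corollary~\ref{cor:CSP} is now immediate.

\section{Isomorphisms between profinite completions}

Let $G$ and $G^*$ be multi-EGS groups of any type. For $u\in\F_p^\times$ and $i\in\F_p$, let $f_{u,i}\in\Aut(T)$ apply $x\mapsto ux+i$ to every letter of a word. Conjugation by $f_{u,i}$ sends $a$ to $a^u$, and $b_{j,e}$ to $b_{uj+i,e'}$ with $e'(uk)=ue(k)$. So it sends $G$ to a multi-EGS group of the same type, with the same $r$, and with $V$ and $J$ replaced by $V^{(u)}$ and $uJ+i$.

\begin{proof}[Proof of Theorem~\ref{thm:iso}, sufficiency]
In case (ii) the groups are conjugate by $f_{u,i}$. In case (i) we may assume that $V=V^*$, and we use the same form $\lambda$ for both groups. As $r=r^*$, there is a linear isomorphism $B\to B^*$ compatible with the maps onto $V$. It identifies $Q$ with $Q^*$, and it identifies the equations \eqref{P1}--\eqref{P4} for the two groups, except for the term involving $\tau$.

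For generic groups this term is zero. For exceptional groups it is removed by \eqref{eq:twist}. For symmetric groups with $r\ge2$, the map $(\lambda,\tau)\colon B\to\F_p^2$ is onto, so the isomorphism can be chosen to respect $\tau$ as well. In these cases $\widehat G\cong\widehat{G^*}$ by Theorem~\ref{thm:P}. Symmetric groups with $r=1$ and $V=V^*$ are conjugate by some $f_{1,i}$.
\end{proof}

For the converse we use two known theorems. The first is due to Lavreniuk and Nekrashevych~\cite{LN}: \emph{every isomorphism between spherically transitive weakly branch subgroups of $\Aut(T)$ is induced by a homeomorphism of $\partial T$.} The second is due to Chebotar\"ev, see~\cite{SL}: \emph{every square submatrix of $(\zeta^{jn})_{j,n\in\F_p}$ is non-singular.} The use of the derived series below follows the saturation argument of~\cite{LN}; compare \cite[Sec.~3.4]{TU}.

\begin{lemma}\label{lem:conj}
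An isomorphism $\widehat G\to\widehat{G^*}$ maps $C(G)$ onto $C(G^*)$. The induced isomorphism $\overline G\to\overline{G^*}$ is conjugation by an element of $\Aut(T)$.
\end{lemma}

\begin{proof}
In all cases $1\ne K_4\le K'$, by Propositions~\ref{prop:normal} and~\ref{prop:constnormal}. So $K$ is non-abelian, and hence so is $K'$. By Lemma~\ref{lem:normal}, applied to $\overline G$ and $\overline K$, the group $\overline G$ has no non-trivial abelian normal subgroup. Therefore $C(G)$ is the largest abelian normal subgroup of $\widehat G$, which proves the first assertion.

By Lemmas~\ref{lem:gamma3} and~\ref{lem:const}(iii) and induction on $n\ge1$, the derived subgroup $G^{(n)}$ lies in $\St_G(n)$, and for $|v|=n$ the group $\varphi_v(G^{(n)})$ equals $L$ if $G$ is constant, and $G$ otherwise. The group $L$ is spherically transitive, since $L\not\le H$ and $\varphi_x(K)=L$. So the orbits on $\partial T$ of the $n$th closed derived subgroup of $\overline G$ are exactly the sets $\partial T_v$ of rays through the vertices $v$ of level $n$. The same holds for $G^*$. The groups $\overline G$ and $\overline{G^*}$ are weakly branch, so the isomorphism between them is induced by a homeomorphism of $\partial T$. For each $n$, this homeomorphism permutes the sets $\partial T_v$ with $|v|=n$. Hence it comes from an automorphism of $T$.
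\end{proof}

The first step of the next proof is modelled on the study of conjugating elements in~\cite{PT}.

\begin{proof}[Proof of Theorem~\ref{thm:iso}, necessity]
Suppose that $\widehat G\cong\widehat{G^*}$. Comparing abelianisations gives $r=r^*$. By Lemma~\ref{lem:conj}, there is $f\in\Aut(T)$ with $\overline G^{\,f}=\overline{G^*}$.

The homomorphism $\mu\colon\widehat G\to V$ vanishes on $C(G)$. This was shown in Section~4 if $G$ is not constant, and it follows from Theorem~\ref{thm:main}(B) otherwise. So $\mu$ is defined and continuous on $\overline G$. By continuity, \eqref{R2} and the identity $\mu(g)=\sum_y\mu(g|_y)$ hold on $\overline G$. The same applies to $\mu^*$ on $\overline{G^*}$.

\underline{Step 1:} The space $V$ and the type.

If $h$ fixes the first layer, then
\begin{equation}\label{eq:secconj}
(h^f)|_{x^f}=(h|_x)^{f|_x}.
\end{equation}
As $\varphi_x(H)=G$, and likewise for $G^*$, it follows that every section $f|_v$ conjugates $\overline G$ onto $\overline{G^*}$. In particular $f|_v$ normalises the action of $\langle a\rangle$ on $X$, so it acts on $X$ by an affine map $x\mapsto u_vx+i_v$. Put $u=u_\varnothing$.

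The first level sections of $a^f\in\overline{G^*}$ are the elements $(f|_x)^{-1}f|_{x+1}$. They lie in $\overline{G^*}$, so $u_x$ has the same value $u'$ for all $x\in X$. Their product over $x=0,\dots,p-1$ is trivial, so $\mu^*(a^f)=0$. In the same way,
\begin{equation}\label{eq:mua}
\mu^*(a^{f|_v})=0\qquad\text{for all }v .
\end{equation}

Let $b=b_{j,e}$ be a directed generator of $G$, and let $h=b^f$. For $x\ne j$, equations \eqref{eq:secconj} and \eqref{eq:mua} give $\mu^*(h|_{x^f})=0$ and $\alpha(h|_{x^f})=u'e(x-j)$. Put $e^*=\mu^*(h|_{j^f})\in V^*$. Then \eqref{R2} for $h$ reads
\[
u'e(x-j)=e^*\big(u(x-j)\big)\qquad(x\ne j).
\]
Hence $V^{(u)}\subseteq V^*$. By symmetry the dimensions are equal, so $V^*=V^{(u)}$.

It follows that $G$ and $G^*$ have the same type, unless one is exceptional and the other is generic. That possibility is ruled out by Lemma~\ref{lem:conj} and Theorem~\ref{thm:main}(A.2). So (i) holds if $G$ is not constant.

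\underline{Step 2:} The set $J$, when $G$ and $G^*$ are constant.

We may assume that $r<p$, since otherwise $J=J^*=X$. By Theorem~\ref{thm:main}(B), the map $\phi$ extends continuously to $\overline G\to M_p\rtimes\F_p$, and $\overline L/\overline{L'}\cong M_p$. The equations \eqref{eq:const} hold on $\St_{\overline G}(1)$ by continuity. Identifying $V$ with $\F_p$ via $\one\mapsto1$, we have $\chi=\alpha+\mu$, and $\chi(g|_x)=\mu(g)$ for all $g\in\overline G$ and $x\in X$.

By Lemma~\ref{lem:const}(iii) and \eqref{eq:secconj}, each $f|_v$ with $v\ne\varnothing$ conjugates $\overline L$ onto $\overline{L^*}$. After replacing $f$ by $f|_0$, this holds for all $v$. Evaluating at $a$ and using \eqref{eq:mua}, we get
\[
\chi^*(g^{f|_v})=u_v\,\chi(g)\qquad\text{for all }g\in\overline G .
\]
Together with \eqref{eq:secconj} and the first equation of \eqref{eq:const}, this shows that $u_{vx}=u_v$. So all $u_v$ are equal. Replacing $G^*$ by its conjugate under a suitable $f_{u'',0}$, we may assume that they equal $1$. Conjugation by $f|_v$ then induces a $\Z_p[\zeta]$-linear isomorphism $F_v\colon M_p\to M_p^*$.

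By \eqref{eq:mua}, the sections $(f|_{vx})^{-1}f|_{v(x+1)}$ of $a^{f|_v}$ lie in $\overline{L^*}$. Hence $F_{vx}=F_{v0}$ for all $x\in X$. Let $(m_x)\in M^X$ satisfy $\sum_xs(m_x)=0$, and take $h$ as in Lemma~\ref{lem:const}(ii). Applying \eqref{eq:const} to $h$ and to $h^{f|_v}$ gives
\[
F_vD\sum\nolimits_x\zeta^{-x}m_x=D^*\sum\nolimits_x\zeta^{-x-i_v}F_{v0}\,m_x,\qquad\sum\nolimits_xs^*(F_{v0}\,m_x)=0 .
\]
The choice $(w,-w,0,\dots,0)$ yields $F_{v0}=\zeta^{i_v}(D^*)^{-1}F_vD$. The choice $(w,0,\dots,0)$ with $s(w)=0$ yields $F_{v0}(\ker s)\subseteq\ker s^*$.

Put $F=F_\varnothing$, and extend scalars to the field $\Q_p(\zeta)$. Taking $v=0\cdots0$, we conclude that $F$ maps the hyperplane $D^n(\ker s)$ onto $(D^*)^n(\ker s^*)$ for all $n\ge1$. Since $D$ and $D^*$ have order dividing $p$, this holds for all integers $n$. Therefore
\[
\Theta=D^{-1}F^{-1}D^*F
\]
preserves each hyperplane $D^n(\ker s)$. In other words, the $p$ linear forms $sD^{-n}=(\zeta^{-jn})_{j\in J}$, for $n\in\F_p$, are eigenvectors of the transpose of $\Theta$. By Chebotar\"ev's theorem, any $r$ of them form a basis. As $p\ge r+1$, one of them is a linear combination of $r$ others with all coefficients non-zero. This forces $\Theta$ to be a scalar $c$. So $D^*$ is similar to $cD$, and
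\[
\{\zeta^j\mid j\in J^*\}=\{c\,\zeta^j\mid j\in J\}.
\]
Thus $c=\zeta^i$ for some $i$, and $J^*=J+i$. Undoing the conjugation of $G^*$ gives~(ii).
\end{proof}

\end{document}
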